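\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\let\phi=\varphi
\let\epsilon=\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ds}{\mathsf s}
\newcommand{\dd}{\,\mathrm d}

\title[Green's functions and transition density in an arbitrary wedge]{Green's functions and transition density of obliquely reflected Brownian motion in an arbitrary wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
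We consider Brownian motion with any constant drift, obliquely reflected in a wedge of any opening in $(0,2\pi)$. The reflection angles cover the whole range $\alpha<2$ in which the process exists, so it need not be a semimartingale. We compute the density of its resolvent. It is a Bessel function plus two double contour integrals of elementary functions and of the double sine function; for exceptional parameters the formula is read as a limit. We deduce the transition density, as well as Green's functions and stationary densities. This extends Franceschi's formula for the Laplace transform of Green's function, which concerns transient semimartingales in convex wedges. The proof solves the backward equation directly and identifies the solution through the submartingale problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

\subsubsection*{Main goal}
Write $e(\omega)=(\cos\omega,\sin\omega)$. For $\beta\in(0,2\pi)$, consider the wedge
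$$S=\{re(\phi): r\ge0,\ 0\le\phi\le\beta\},$$
with interior $S^\circ$ and edges $F_1=\{re(0):r>0\}$ and $F_2=\{re(\beta):r>0\}$. Let $Z$ be a standard Brownian motion with drift $\mu\in\R^2$, reflected on $F_j$ in the direction $R_j$, where
$$R_1=e(\delta_1),\qquad R_2=e(\beta-\delta_2),\qquad \delta_1,\delta_2\in(0,\pi).$$
Our only standing assumption is the existence condition
$$\alpha:=\frac{\delta_1+\delta_2-\pi}{\beta}<2 .$$
We want to compute the transition density $p_t(x,y)$ of $Z$ and the density $g_q(x,y)$ of its resolvent
$$G_qf(x)=\E_x\left[\int_0^\infty e^{-qt}f(Z(t))\dd t\right].$$
For $q=0$ and a transient process, $g_0$ is Green's function.

When $\beta<\pi$ and $\alpha<1$, a linear map turns $Z$ into a semimartingale reflected Brownian motion in the quadrant, and every such process with non-degenerate covariance arises in this way, see \cite[Appendix A]{FR}. We call this the \emph{quadrant case}.

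\subsubsection*{Context}
Reflected Brownian motion in orthants goes back to Harrison and Reiman \cite{HR}. In a wedge, it was constructed by Varadhan and Williams \cite{VW} without drift and by Lakner, Liu and Reed \cite{LLR} with drift. Williams \cite{Wi} proved that the driftless process is not a semimartingale when $1\le\alpha<2$.

Most explicit results come from the kernel method of \cite{FIM} and are expressed through integral transforms. The stationary distribution is treated in \cite{BF,FR,BEFHR} in the quadrant case, in \cite{FFR1,FFR2} for non-convex wedges and in \cite{Fl} for the half-plane. The cases where its density is a sum of exponentials were found in \cite{DM}.

\subsubsection*{Green's functions and transition densities}
Our starting point is the article \cite{Fr} of Franceschi. It treats the quadrant case with a drift pointing inside the wedge, and sketches the other transient cases. The Laplace transforms of the boundary Green's measures are obtained there from a Carleman problem, as Cauchy integrals whose integrand contains the exponential of another Cauchy integral. The computation of the transition function is proposed as an open problem.

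Asymptotics of Green's functions were later found in \cite{EF} for a half-plane with one reflection vector, in \cite{FKP} for the quadrant case and in \cite{Pe} for a degenerate covariance. The recent survey \cite{Fr2} derives the kernel equation for the transition probabilities in the quadrant and indicates that the same techniques solve it. We therefore claim no novelty for adding the parameter $q$ to the Laplace transforms in the quadrant case. For normal reflection without drift, the transition density is a series of Bessel functions, see \cite{BK}. We know of no earlier general formula for $g_q$ or $p_t$, or for their transforms, when $\beta\ge\pi$ or $1\le\alpha<2$.

\subsubsection*{Diffraction by a wedge}
After the drift is removed, the resolvent equation becomes a Helmholtz equation with first order boundary conditions. We borrow two ideas from diffraction theory. The first, due to Sommerfeld, is to superpose plane waves with complex angles. The second, due to Malyuzhinets \cite{Ma} for impedance conditions, is to absorb the boundary conditions in a special function; his function is a quotient of double sines. See \cite{ON} for a review and \cite{KM} for general boundary operators. Here we must also decide how the contours pass the real poles, and prove that the solution has the behaviour at the vertex which characterizes $Z$.

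\subsection{Main results and strategy}

\subsubsection*{Kernel and decoupling function}
Put $k=\sqrt{2q+|\mu|^2}$ and $\theta(\omega)=-\mu-ke(\omega)$. The functions $e^{\theta(\omega)\cdot x}$ solve $\cL u=qu$, where $\cL=\frac12\Delta+\mu\cdot\nabla$. We also use $w(\omega)=\cos(\pi\omega/\beta)$ and a function $N$, the reciprocal of a product of eight double sines, given in \eqref{eq:N}.

\subsubsection*{Boundary value problem}
We split each exponential as $e^{\theta(\eta)\cdot x}=u_1(x,\eta)+u_2(x,\eta)$, where
$$u_1(x,\eta)=\frac1{2i\pi}\int_{\cC}e^{\theta(\omega)\cdot x}\,\frac{N(\omega)}{N(\eta)}\,\frac{w'(\omega)}{w(\omega)-w(\eta)}\dd\omega .$$
The contour $\cC$ is of Mellin--Barnes type: it amounts to a vertical line and finitely many residues. The oblique derivative of $u_1$ vanishes on $F_2$, and that of $u_2$ vanishes on $F_1$.

\subsubsection*{Explicit expression}
Our main result, Theorem~\ref{thm:main}, is the formula
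$$g_q(x,y)=\frac1\pi e^{\mu\cdot(y-x)}K_0(k|x-y|)-\sum_{j=1}^2\frac1{2i\pi}\int_{\cD_j}e^{-\theta(\eta)\cdot y}\,u_j(x,\eta)\dd\eta ,$$
where $K_0$ is the modified Bessel function and $\cD_1,\cD_2$ are explicit contours. It improves the main theorem of \cite{Fr} in three ways.
\begin{enumerate}[label=(\roman*)]
\item It covers every wedge, convex or not, every drift, and the non-semimartingale range $1\le\alpha<2$.
\item It gives the density itself, by absolutely convergent integrals, for every starting point including the vertex.
\item It determines the law at each fixed time (Theorem~\ref{thm:pt}). Letting $q\to0$ gives Green's function (Corollary~\ref{cor:green}, which contains the setting of \cite{Fr}) or the stationary density (Theorem~\ref{thm:stat}).
\end{enumerate}
For some exceptional parameters, listed in Lemma~\ref{lem:res} and including $\alpha=1$, two poles pinch $\cC$. We prove in Proposition~\ref{prop:res} that for $q>0$ the resulting singularity of the formula is removable.

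Unlike \cite{Fr}, we do not start from a two-variable Laplace transform, which is ill suited to non-convex wedges. The formula for $g_q$ also avoids the boundary local times of the semimartingale decomposition. We construct a solution of the backward equation and then show that it is the resolvent.

\subsection{Perspectives}
The following questions are not treated here.
\begin{itemize}
\item The limit $q\to0$ is not evaluated for zero drift, nor in some critical cases such as $\alpha=1$.
\item The singularities of $g_q$ at negative $q$ should give the large time asymptotics of $p_t$.
\item The saddle point method applied on $\cD_1$ and $\cD_2$ should give the Martin boundary of non-convex wedges.
\end{itemize}

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:proc} defines the process and characterizes its resolvent.
\item Section~\ref{sec:kernel} introduces $N$ and locates its poles.
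\item Section~\ref{sec:bvp} solves the boundary value problem and proves the main theorem.
\item Section~\ref{sec:time} deals with the transition density and the limit $q\to0$.
\item Appendix~\ref{app:ds} recalls the double sine function, and Appendix~\ref{app:ex} checks the formulas on two classical examples.
\end{itemize}
Throughout, $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$ and $\alpha^+=\max(\alpha,0)$. The dot product is extended bilinearly to $\mathbb C^2$, and $\partial_{R_j}=R_j\cdot\nabla$.

\section{Reflected Brownian motion in a wedge}\label{sec:proc}

\subsection{Definition}

\begin{prop}[Existence and uniqueness \cite{VW,LLR}]
Let $\alpha<2$. For each $x\in S$ there is a unique law $\mathbb P_x$ of a continuous $S$-valued process $Z$ which starts from $x$, spends zero time at the vertex, and makes
$$f(Z(t))-\int_0^t\cL f(Z(s))\dd s$$
a submartingale for every $f\in C_b^2(S)$ that is constant near $0$ and satisfies $\partial_{R_j}f\ge0$ on $F_j$, $j=1,2$. These laws form a strong Markov family.
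\end{prop}

If $\partial_{R_j}f=0$ on $F_j$ for $j=1,2$, we may use both $f$ and $-f$. The process above is then a martingale, and
\begin{equation}\label{eq:dynkin}
f=G_q(q-\cL)f,\qquad \Re q>0.
\end{equation}

It follows that $G_q(x,\partial S)=0$. Indeed, let $\zeta\ge0$ be smooth and supported in a small disc centred on $F_1$, and let $\chi\in C_c^\infty(\R)$ equal $t^2$ near $0$. The functions $f_n(z)=n^{-2}\zeta(z)\chi(nz_2)$ have zero gradient on $F_1$ and tend uniformly to $0$, while $\cL f_n\to\zeta\mathbf 1_{F_1}$ boundedly. So \eqref{eq:dynkin} gives $G_q(\zeta\mathbf 1_{F_1})=0$. The edge $F_2$ is symmetric.

In the quadrant case we have $Z(t)=x+W(t)+\mu t+R_1L_1(t)+R_2L_2(t)$, where $W$ is a Brownian motion and $L_j$ is continuous and non-decreasing \cite{TW}. The measure $\mathrm dL_j$ does not charge the times spent at the vertex \cite{RW}, so it is carried by $\{t:Z(t)\in F_j\}$. We then set
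$$H_jf(x)=\E_x\left[\int_0^\infty e^{-qt}f(Z(t))\dd L_j(t)\right].$$
In this case the angles $0,\beta,\delta_1,\beta-\delta_2$ differ pairwise by less than $\pi$. Hence there is a vector $\xi$ with $\xi\cdot R_j>0$ for $j=1,2$ and $\xi\cdot z>0$ on $S\setminus\{0\}$. It\^o's formula for $e^{-\epsilon\xi\cdot z}$, with $\epsilon$ small, shows that
\begin{equation}\label{eq:Hfinite}
H_j\big(e^{-c|\cdot|}\big)(x)<\infty\qquad(c>0,\ q>0),
\end{equation}
with a bound that is locally uniform in $\delta_1,\delta_2$.

\subsection{Characterization of the resolvent}
When $\alpha>0$, the equation and the boundary conditions must be completed by a condition at the vertex. The barrier used below is a power of the harmonic function of \cite{VW}, or an exponential of it when $\alpha=0$.

\begin{prop}[Verification]\label{prop:verif}
Let $q>0$. Let $u$ be bounded and continuous on $S$ and $C^2$ on $S\setminus\{0\}$, with first and second derivatives bounded on $\{|x|\ge1\}$. Assume that $f=(q-\cL)u$ is bounded and that
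\begin{equation}\label{eq:vertex}
u(x)-u(0)=O(|x|^{s_0})\quad\text{as }x\to0,\qquad\text{for some }s_0>\alpha^+ .
\end{equation}
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\partial_{R_j}u=0$ on $F_j$ for $j=1,2$, then $u=G_qf$.
\item In the quadrant case, if $f_j=-\partial_{R_j}u$ satisfies $|f_j(z)|\le Ce^{-c|z|}$ on $F_j$ for some $c>0$, then $u=G_qf+H_1f_1+H_2f_2$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $u$ is real. Fix $s\in(\alpha^+,s_0)$ and put
$$P(re(\phi))=r^s\exp\Big(-s\int_0^\phi\cot(\delta_1-\alpha t)\dd t\Big).$$
The angle $\delta_1-\alpha\phi$ goes from $\delta_1$ to $\pi-\delta_2$, so it stays in $(0,\pi)$. In polar coordinates one finds
$$\partial_{R_j}P=0\ \text{ on }F_j,\qquad \Delta P=\frac{s(s-\alpha)P}{r^2\sin^2(\delta_1-\alpha\phi)} .$$
Since $|\nabla P|=O(P/r)$, we have $\cL P\ge0$ near the vertex. Let $V=\chi(P)$, where $\chi$ is smooth, non-decreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. Then $V$ is bounded, $\partial_{R_j}V=0$ on $F_j$, and $\cL V\ge-C$ on $S\setminus\{0\}$.

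Fix $\epsilon>0$ and put $U=u-u(0)+\epsilon V$. By \eqref{eq:vertex}, $U>0$ on some set $\{0<|x|\le r_0\}$. Let $\chi_n$ be smooth and convex, constant on $(-\infty,1/n]$ and equal to the identity on $[3/n,\infty)$. Define $U_n=\chi_n(U)$ and $\kappa_n=\chi_n'(U)$ on $\{|x|\le r_0\}$, and $U_n=U$, $\kappa_n=1$ elsewhere.

For large $n$, the function $U_n$ belongs to $C_b^2(S)$ and is constant near $0$. We have $U_n\to U$ uniformly, $0\le\kappa_n\le1$, and $\kappa_n\to1$ on $S\setminus\{0\}$. By convexity,
$$\partial_{R_j}U_n=\kappa_n\partial_{R_j}u\ \text{ on }F_j,\qquad \cL U_n\ge\kappa_n(qu-f-C\epsilon).$$
In case (i), apply \eqref{eq:dynkin} to $U_n$ and let $n\to\infty$. As $Z$ spends no time at $0$,
$$U\le G_q(qU-qu+f+C\epsilon)=-u(0)+G_qf+\epsilon\, G_q(qV+C).$$
Letting $\epsilon\to0$ gives $u\le G_qf$. The same argument applies to $-u$.

In case (ii), It\^o's formula adds the terms $H_j(\kappa_nf_j)$ to the right-hand side. They tend to $H_jf_j$ by \eqref{eq:Hfinite} and dominated convergence.
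\end{proof}

\section{Kernel and decoupling function}\label{sec:kernel}

\subsection{Kernel}
In this section $q\ge0$ and $k=\sqrt{2q+|\mu|^2}>0$. As in \cite{FK,BEFHR} for $q=0$, we uniformize the curve $\frac12\theta\cdot\theta+\mu\cdot\theta=q$. We put
$$\theta(\omega)=-\mu-ke(\omega),\qquad \gamma_j(\omega)=R_j\cdot\theta(\omega),\qquad\omega\in\mathbb C,$$
and
\begin{equation}\label{eq:a}
\vartheta_j=\arccos\Big(-\frac{R_j\cdot\mu}{k}\Big)\in[0,\pi],\qquad a_j=\delta_j-\vartheta_j,\qquad a_j'=\delta_j+\vartheta_j-2\pi .
\end{equation}
Note that $-2\pi<a_j'\le a_j<\pi$ and $a_j+a_j'=2\delta_j-2\pi<0$. We have
\begin{equation}\label{eq:gamma}
\gamma_1(\omega)=k\big(\cos\vartheta_1-\cos(\omega-\delta_1)\big)=-2k\sin\frac{\omega-a_1}2\,\sin\frac{\omega-a_1'}2 ,
\end{equation}
and $\gamma_2(\beta-\omega)$ is given by the same formula with the index $2$. More generally, the reflection in the bisector of $S$ exchanges the indices and replaces $\omega$ by $\beta-\omega$. We call this \emph{exchanging the edges}.

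\subsection{Decoupling function}
Rational decoupling functions exist only for special angles \cite{BEFHR}, but a meromorphic one always exists. Let $\ds$ be the double sine function with periods $2\pi$ and $2\beta$, see Appendix~\ref{app:ds}. Define
\begin{equation}\label{eq:N}
N(\omega)=\prod_{a=a_1,a_1'}\frac1{\ds(\omega-a)\,\ds(2\beta-\omega-a)}\ \prod_{a=a_2,a_2'}\frac1{\ds(\beta-\omega-a)\,\ds(\beta+\omega-a)} .
\end{equation}
With $\Lambda=2\pi\N+2\beta\N$ and $A_j=\{a_j,a_j'\}-\Lambda$, let
$$\cP^-=A_1\cup(A_2-\beta),\qquad \cP^+=(\beta-A_2)\cup(2\beta-A_1).$$
These sets are locally finite, with $\cP^-\subset(-\infty,\pi)$ and $\cP^+\subset(\beta-\pi,\infty)$. They satisfy
\begin{equation}\label{eq:incl}
-\cP^+\subset\cP^-,\qquad 2\beta-\cP^-\subset\cP^+ .
\end{equation}
Exchanging the edges preserves $N$ and exchanges $\cP^-$ and $\cP^+$. Finally let
$$\nu=\frac{\delta_1+\delta_2}\beta=\alpha+\frac\pi\beta>\alpha^+ .$$

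\begin{lem}[Properties of $N$]\label{lem:N}\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item The poles of $N$ lie in $\cP^-\cup\cP^+$, and its zeros lie in $\R\setminus[0,\beta]$.
\item The function $\gamma_1N$ is even, and its poles lie in $\cP^+\cup(-\cP^+)$. The function $\gamma_2N$ is invariant under $\omega\mapsto2\beta-\omega$, and its poles lie in $\cP^-\cup(2\beta-\cP^-)$.
\item $|N(\omega)|\asymp e^{-\nu|\Im\omega|}$ when $\Re\omega$ is bounded and $|\Im\omega|\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) follows from the location of the zeros and poles of $\ds$: for $\omega\in[0,\beta]$, all arguments in \eqref{eq:N} are smaller than $2\pi+2\beta$.

By \eqref{eq:gamma} and \eqref{eq:ds1}, the product of $\gamma_1$ with the first product in \eqref{eq:N} equals
$$-\frac k2\prod_{a=a_1,a_1'}\frac1{\ds(2\beta+\omega-a)\,\ds(2\beta-\omega-a)} .$$
This function is even, with poles in $\pm(2\beta-A_1)$. The second product in \eqref{eq:N} is even, with poles in $\pm(\beta-A_2)$. This proves (ii) for $\gamma_1N$, and we exchange the edges for $\gamma_2N$.

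By \eqref{eq:ds2}, the modulus of the $j$th product is of order
$$\exp\Big(-\frac{4\pi+2a_j+2a_j'}{4\beta}|\Im\omega|\Big)=e^{-\delta_j|\Im\omega|/\beta},$$
which gives (iii).
\end{proof}

\subsection{Poles}
We call the parameters \emph{resonant} if $\cP^-\cap\cP^+\neq\emptyset$.

\begin{lem}[Resonances]\label{lem:res}\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item The parameters are resonant if and only if $a_1\in\beta\N^*$, or $a_2\in\beta\N^*$, or $\beta\in A_1+A_2$.
\item For $q>0$, we have $\beta\in A_1+A_2$ if and only if $\alpha=1$.
\item For $q=0$ and $\alpha<1$, we have $a_1+a_2<\beta$, unless $\delta_1+\delta_2\ge\beta$ and $-\mu$ is a non-negative combination of $R_1$ and $R_2$.
\end{enumerate}
\end{lem}

\begin{proof}
A common point of $\cP^-$ and $\cP^+$ exists exactly when $2\beta\in A_j+A_j$ for some $j$, or $\beta\in A_1+A_2$, or $3\beta\in A_1+A_2$. The third condition implies the second. The positive elements of $A_j+A_j$ all belong to $2a_j-2\beta\N$. This proves (i).

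Let $\sigma=\delta_1+\delta_2-\beta=\pi+(\alpha-1)\beta<2\pi$ be the angle from $R_2$ to $R_1$. The largest element of $A_1+A_2-\beta$ is
$$a_1+a_2-\beta=\sigma-\vartheta_1-\vartheta_2 .$$
On the unit sphere of $\R^3$, $\vartheta_j$ is the distance from $(R_j,0)$ to the point $n=(-\mu,\sqrt{2q})/k$.

If $\sigma<0$, then $a_1+a_2<\beta$. If $0\le\sigma<\pi$, the triangle inequality gives the same conclusion, unless $n$ lies on the short arc joining $(R_1,0)$ to $(R_2,0)$. This proves (iii), and (ii) for $\alpha<1$. If $\alpha=1$, then $R_2=-R_1$, so $\vartheta_1+\vartheta_2=\pi$ and $a_1+a_2=\beta$.

If $1<\alpha<2$ and $q>0$, we have a non-degenerate spherical triangle with sides $\vartheta_1$, $\vartheta_2$ and $2\pi-\sigma$. Its perimeter is less than $2\pi$ and the triangle inequalities are strict. Therefore
$$0<a_1+a_2-\beta<2\sigma-2\pi<2\min(\beta,\pi),\qquad a_1+a_2'<\beta,\qquad a_1'+a_2<\beta ,$$
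and $\beta\notin A_1+A_2$.
\end{proof}

The next lemma will ensure that the residues we meet are decaying exponentials.

\begin{lem}[Sign of the exponents]\label{lem:sign}
Let $q>0$ and $\phi\in[0,\beta]$. If $b\in\cP^-$ and $b\ge\phi$, or if $b\in\cP^+$ and $b\le\phi$, then $\theta(b)\cdot e(\phi)<0$.
\end{lem}

\begin{proof}
Exchanging the edges if necessary, we may assume that $\phi\le b\in A_1$ or that $\phi\ge b\in2\beta-A_1$. In both cases $|b-\phi|\le a_1-\phi<\pi$. Hence $0\le\phi\le a_1<\delta_1$ and $\theta(b)\cdot e(\phi)\le\theta(a_1)\cdot e(\phi)$.

By \eqref{eq:gamma}, $\theta(a_1)$ is a multiple of the unit vector $v=e(\delta_1-\pi/2)$ orthogonal to $R_1$. The coefficient is $-\mu\cdot v-k\sin\vartheta_1$. It is negative because $k^2\sin^2\vartheta_1=2q+(\mu\cdot v)^2$. Finally, $v\cdot e(\phi)=\sin(\delta_1-\phi)>0$.
\end{proof}

\section{A boundary value problem}\label{sec:bvp}

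The parameters are assumed to be non-resonant until Section~\ref{sec:res}.

\subsection{Contours}
A \emph{contour with abscissa $c$} is a path oriented upwards which coincides with the line $c+i\R$ outside a compact set. Let
$$w(\omega)=\cos\frac{\pi\omega}\beta,\qquad Q(\omega,\eta)=\frac{w'(\omega)}{w(\omega)-w(\eta)}=\frac\pi{2\beta}\Big(\cot\frac{\pi(\omega-\eta)}{2\beta}+\cot\frac{\pi(\omega+\eta)}{2\beta}\Big).$$
The function $w$ is the conformal gluing function of \cite{FR,Fr}, written in the variable $\omega$. We have $Q(-\omega,\eta)=Q(2\beta-\omega,\eta)=-Q(\omega,\eta)$. We divide the poles of $Q(\cdot,\eta)$ into
$$E^-=\{\eta,-\eta\}-2\beta\N,\qquad E^+=\{\eta,-\eta\}+2\beta\N^* .$$
For $x=re(\phi)\in S$, define
\begin{equation}\label{eq:u}
u_1(x,\eta)=\frac1{2i\pi N(\eta)}\int_{\cC}e^{\theta(\omega)\cdot x}N(\omega)Q(\omega,\eta)\dd\omega,\qquad u_2(x,\eta)=e^{\theta(\eta)\cdot x}-u_1(x,\eta),
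\end{equation}
where $\cC$ has abscissa $\phi$ and leaves $\cP^-\cup E^-$ on its left and $\cP^+\cup E^+$ on its right. We have
\begin{equation}\label{eq:re}
\Re\,\theta(\omega)\cdot x=-\mu\cdot x-kr\cos(\Re\omega-\phi)\cosh(\Im\omega).
\end{equation}
With Lemma~\ref{lem:N}(iii), this shows that the integral converges absolutely, even for $x=0$, and that any abscissa $c$ with $|c-\phi|<\pi/2$ gives the same value.

Call a real number $\eta$ \emph{regular} if $0<\eta<\beta$ and $w(\eta)\ne w(b)$ for all $b\in(\cP^-\cup\cP^+)\cap[-\pi,\pi+\beta]$. All but finitely many points of $(0,\beta)$ are regular. The two sets that $\cC$ must separate are disjoint when $\eta$ is non-real or regular. They are also disjoint when $\eta=0$. Otherwise we would have $0\in\cP^+$ or $2\beta\in\cP^-$, and \eqref{eq:incl} would give $0\in\cP^-\cap\cP^+$. Thus $u_1(x,\cdot)$ is holomorphic off the real axis, near the regular points and near $0$.

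For non-real $\eta$, the residue of $Q$ at $\omega=\eta$ is $1$. So $-u_2$ is given by the same integral as $u_1$, with the single pole $\eta$ moved to the right of $\cC$. Since $Q(\beta-\omega,\beta-\eta)=-Q(\omega,\eta)$, this says that exchanging the edges turns $u_1$ into $u_2$. Every statement on $u_1$ therefore has a counterpart for $u_2$. In particular $u_2(x,\cdot)$ is holomorphic near $\beta$.

\subsection{Boundary conditions}

\begin{lem}[Boundary value problem for $u_1$]\label{lem:bvp}
The function $u_1(\cdot,\eta)$ satisfies $\cL u_1=qu_1$ on $S\setminus\{0\}$, and
$$\partial_{R_1}u_1=\gamma_1(\eta)e^{\theta(\eta)\cdot x}\ \text{ on }F_1,\qquad \partial_{R_2}u_1=0\ \text{ on }F_2 .$$
\end{lem}

\begin{proof}
By \eqref{eq:re} we can differentiate under the integral sign, which gives the equation. For the boundary conditions we may assume, by continuity, that $\eta$ is not real. Put $\Phi_j(\omega)=e^{\theta(\omega)\cdot x}\gamma_j(\omega)N(\omega)Q(\omega,\eta)$.

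Let $x\in F_1$. Then $\Phi_1$ is odd, by Lemma~\ref{lem:N}(ii). If $\cC'$ is the image of $\cC$ under $\omega\mapsto-\omega$, oriented upwards, we get
$$\int_\cC\Phi_1=\frac12\Big(\int_\cC\Phi_1-\int_{\cC'}\Phi_1\Big).$$
By \eqref{eq:incl}, both contours leave $-\cP^+$ on their left and $\cP^+$ on their right. So the poles of $\gamma_1N$ do not contribute to the difference. Among the poles of $Q$, only $\eta$ and $-\eta$ change sides: they are on the left of $\cC$ and on the right of $\cC'$. Each has residue $e^{\theta(\eta)\cdot x}\gamma_1(\eta)N(\eta)$. This gives the condition on $F_1$.

Let $x\in F_2$. Then $\Phi_2(2\beta-\omega)=-\Phi_2(\omega)$, and we argue in the same way with the map $\omega\mapsto2\beta-\omega$. Both contours leave $\cP^-$ on their left and $2\beta-\cP^-$ on their right. The map exchanges $E^-$ and $E^+$, so no pole changes sides, and the integral vanishes.
\end{proof}

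\subsection{Behaviour at the vertex and at infinity}\label{sec:est}
Take $c\in(0,\beta)$ with $|c-\phi|<\pi/2$ such that the line $c+i\R$ contains no pole. Call a pole \emph{misplaced} if it is not on the same side of this line as of $\cC$. For $\eta$ non-real or regular, with $|\Re\eta|<\pi/2$, the residue theorem gives
\begin{equation}\label{eq:dec}
\begin{split}
u_1(x,\eta)={}&\frac1{2i\pi N(\eta)}\int_{c+i\R}e^{\theta(\omega)\cdot x}N(\omega)Q(\omega,\eta)\dd\omega+\sum_{\omega}\pm\frac{N(\omega)}{N(\eta)}e^{\theta(\omega)\cdot x}\\
&+\frac1{N(\eta)}\sum_b\pm\operatorname*{Res}_{\omega=b}\ e^{\theta(\omega)\cdot x}N(\omega)Q(\omega,\eta).
\end{split}
\end{equation}
The sums run over the misplaced $\omega\in E^\pm$ and $b\in\cP^\pm$, and their number of terms is bounded. The sign is $+$ for $E^-$ and $\cP^-$, and $-$ otherwise.

We make two observations. First, the set $\pm\Re\eta+2\beta\mathbb Z$ has exactly one point in $[0,\beta]$, and no other point of it is closer to $c$. So if we fix two possible values $c'\ne c''$ of $c$, then for each $\eta$ one of them is at distance at least $|c'-c''|/2$ from this set. With that choice, $Q$ is bounded on $c+i\R$ uniformly in $\eta$.

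Second, a misplaced $\omega\in E^\pm$ satisfies $c<\Re\omega\le|\Re\eta|$ or $2\beta-|\Re\eta|\le\Re\omega<c$. Hence
\begin{equation}\label{eq:images}
|\Im\omega|=|\Im\eta|,\qquad|\Re\omega-\phi|\le\max(|\Re\eta|,|c-\phi|).
\end{equation}
Together with \eqref{eq:re} and Lemma~\ref{lem:N}, these observations show that, for fixed $x$ and $d<\pi/2$,
\begin{equation}\label{eq:growth}
u_1(x,\eta)=O(e^{\nu|\Im\eta|})\qquad(|\Re\eta|\le d,\ |\Im\eta|\ge1).
\end{equation}
This bound is locally uniform in the parameters, the value $q=0$ included. To obtain bounds that are uniform in $x$, we restrict $\eta$ to
$$\Omega=\{\eta\in\mathbb C:\ |\Re\eta|<\pi/2,\ k\,\Re\cos\eta>|\mu|\}.$$

\begin{lem}[Estimates]\label{lem:est}
Let $q>0$. Let $\cD\subset\Omega$ be closed in $\mathbb C$, with $\sup_\cD|\Re\eta|<\pi/2$, and assume that its real points are regular. Let $\lambda$ be a complex measure on $\cD$ with $\int e^{\nu|\Im\eta|}|\lambda|(\mathrm d\eta)<\infty$, and put $v(x)=\int u_1(x,\eta)\lambda(\mathrm d\eta)$.
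\begin{enumerate}[label={\rm(\roman*)}]
\item The function $v$ is bounded and continuous on $S$ and smooth on $S\setminus\{0\}$. Its derivatives can be computed under the integral sign and are bounded on $\{|x|\ge1\}$.
\item For every $s<\min(\nu,1)$, we have $v(x)=v(0)+O(|x|^s)$ as $x\to0$.
\item If $\nu>1$, then $\nabla v$ has a limit $\ell$ at $0$, and $v(x)=v(0)+\ell\cdot x+O(|x|^s)$ for every $s<\min(\nu,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\phi_0\in[0,\beta]$. Choose a small $\epsilon>0$ such that $k\cos2\epsilon>|\mu|$ and such that $[\phi_0-\epsilon,\phi_0+\epsilon]\setminus\{\phi_0\}$ contains no point of $\cP^\pm$. Choose $c',c''\in(0,\beta)$ in this set, on the same side of $\phi_0$. We work in the sector of $S$ where $|\phi-\phi_0|\le\epsilon$.

Write the residues in \eqref{eq:dec} as integrals over small circles. Since the real points of $\cD$ are regular, these circles can be chosen independently of $\eta\in\cD$, and $Q$ is bounded on them. For the same reason, and by Lemma~\ref{lem:N}, the ratios $N(\omega)/N(\eta)$ in the first sum are bounded, and $1/N(\eta)=O(e^{\nu|\Im\eta|})$ on $\cD$. Integrating \eqref{eq:dec} against $\lambda$, we obtain in the sector
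\begin{equation}\label{eq:m}
v(x)=\int e^{\theta(\omega)\cdot x}\,m(\mathrm d\omega),\qquad\text{with}\quad\int e^{s|\Im\omega|}|m|(\mathrm d\omega)<\infty\ \text{ for all }s<\nu .
\end{equation}
We claim that, for some $c_0>0$,
\begin{equation}\label{eq:decay}
\Re\,\theta(\omega)\cdot x\le-c_0|x|e^{|\Im\omega|}\qquad\text{on the support of }m.
\end{equation}
On the vertical lines, this follows from \eqref{eq:re} and $k\cos2\epsilon>|\mu|$. At the misplaced points of $E^\pm$, it follows from \eqref{eq:images}, because $(k\Re\cos\eta-|\mu|)e^{-|\Im\eta|}$ has a positive lower bound on $\cD$. On the circles, it follows from Lemma~\ref{lem:sign} at $\phi_0$, provided that $\epsilon$ and the radii are small enough.

Since $|\theta(\omega)|=O(e^{|\Im\omega|})$, \eqref{eq:m} and \eqref{eq:decay} give (i) in the sector. For $\Re z\le0$ we have $|e^z-1|\le2|z|^s$ if $0\le s\le1$, and $|e^z-1-z|\le2|z|^s$ if $1\le s\le2$. This gives (ii) and (iii) in the sector, with $\ell=\int\theta\dd m$. Finitely many overlapping sectors cover $S$, and $\ell=\lim_{x\to0}\nabla v$ is the same for two sectors that overlap.
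\end{proof}

\subsection{Explicit expression}
For $y=\rho e(\tau)\in S^\circ$, we use two contours:
\begin{itemize}
\item $\cD_1$ has abscissa $(\tau-\pi)/2$ and meets the real axis only at $0$;
\item $\cD_2$ has abscissa $(\tau+\beta+\pi)/2$ and meets the real axis only at $\beta$.
\end{itemize}
They correspond to each other when the edges are exchanged. Note that $|\tau-\pi|/2<\pi/2$, even when the wedge is not convex. On the two vertical ends of $\cD_1$,
\begin{equation}\label{eq:ydecay}
|e^{-\theta(\eta)\cdot y}|=\exp\big(\mu\cdot y-k\rho\sin(\tau/2)\cosh(\Im\eta)\big).
\end{equation}
By \eqref{eq:growth}, the integrals below therefore converge absolutely, locally uniformly in $y$ and in the parameters, and small changes of the abscissas do not affect them.

\begin{thm}[Explicit expression of the resolvent]\label{thm:main}
Let $\beta\in(0,2\pi)$, $\alpha<2$, $\mu\in\R^2$ and $q>0$, and assume that the parameters are non-resonant. For every $x\in S$, the measure $G_q(x,\cdot)$ has the density
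\begin{equation}\label{eq:main}
g_q(x,y)=\frac1\pi e^{\mu\cdot(y-x)}K_0(k|x-y|)-\sum_{j=1}^2\frac1{2i\pi}\int_{\cD_j}e^{-\theta(\eta)\cdot y}\,u_j(x,\eta)\dd\eta ,\qquad y\in S^\circ\setminus\{x\},
\end{equation}
where $u_1,u_2$ are defined in \eqref{eq:u} and $N$ in \eqref{eq:N}. In the quadrant case, we also have
\begin{equation}\label{eq:psi}
\E_x\left[\int_0^\infty e^{-qt+\theta(\eta)\cdot Z(t)}\dd L_j(t)\right]=-\frac{u_j(x,\eta)}{\gamma_j(\eta)}
\end{equation}
for non-real $\eta$, with $\eta\in\Omega$ if $j=1$ and $\beta-\eta\in\Omega$ if $j=2$.
\end{thm}

\begin{proof}
The first term of \eqref{eq:main}, which we denote by $\Gamma(x,y)$, is the resolvent density of free Brownian motion with drift $\mu$. From $K_0(z)=\frac12\int_\R e^{-z\cosh t}\dd t$ and a shift of contour, we get
\begin{equation}\label{eq:free}
\Gamma(x,y)=\frac1{2i\pi}\int e^{\theta(\eta)\cdot(x-y)}\dd\eta
\end{equation}
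along any contour whose abscissa $d$ satisfies $e(d)\cdot(x-y)>0$. For $d=(\tau-\pi)/2$ and $x=re(0)$, this scalar product equals $(r+\rho)\sin(\tau/2)>0$. So \eqref{eq:free} holds along $\cD_1$ for $x$ near $F_1$, and likewise along $\cD_2$ for $x$ near $F_2$.

Let $f$ be smooth and supported in a disc of $S^\circ$, so small that the same contours serve for all $y$ in it. Move the point where $\cD_1$ meets $\R$ to a regular point close to $0$. As $q>0$, this point is in $\Omega$. We may then assume that $\cD_1\subset\Omega$: it suffices to follow the vertical line through this point up to a large height, in both directions, before moving horizontally to the required abscissa. Treat $\cD_2$ symmetrically.

Let $u(x)$ be the integral of the right-hand side of \eqref{eq:main} against $f(y)\dd y$. Then $u=\Gamma f-v_1-v_2$, where
$$v_j(x)=\int_{\cD_j}u_j(x,\eta)\lambda(\mathrm d\eta),\qquad\lambda(\mathrm d\eta)=\frac1{2i\pi}\Big(\int e^{-\theta(\eta)\cdot y}f(y)\dd y\Big)\mathrm d\eta .$$
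The function $\Gamma f$ is smooth on $\R^2$ and bounded together with its derivatives, and $(q-\cL)\Gamma f=f$. By \eqref{eq:ydecay}, Lemma~\ref{lem:est} applies to $v_1$, and its counterpart applies to $v_2$. Lemma~\ref{lem:bvp} gives $(q-\cL)u=f$. On $F_1$, Lemma~\ref{lem:bvp} and \eqref{eq:free} give $\partial_{R_1}v_1=\partial_{R_1}\Gamma f$ and $\partial_{R_1}v_2=0$. Thus $\partial_{R_1}u=0$ on $F_1$, and likewise $\partial_{R_2}u=0$ on $F_2$.

It remains to check \eqref{eq:vertex}. By Lemma~\ref{lem:res}, $\alpha\ne1$. If $\alpha<1$, we use Lemma~\ref{lem:est}(ii) with $\alpha^+<s_0<\min(\nu,1)$. If $1<\alpha<2$, then $\nu>1$, so $\nabla u$ has a limit $\ell$ at the vertex. The boundary conditions give $R_1\cdot\ell=R_2\cdot\ell=0$. The angle $\delta_1+\delta_2-\beta$ from $R_2$ to $R_1$ lies in $(\pi,2\pi)$, so these vectors are independent and $\ell=0$. We then use Lemma~\ref{lem:est}(iii) with $\alpha<s_0<\min(\nu,2)$.

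Proposition~\ref{prop:verif}(i) now gives $u=G_qf$. Since $G_q(x,\partial S)=0$, this proves \eqref{eq:main}. For \eqref{eq:psi}, apply Lemma~\ref{lem:est} with $\lambda$ the Dirac mass at $\eta$, then Lemma~\ref{lem:bvp} and Proposition~\ref{prop:verif}(ii).
\end{proof}

\begin{rem}[Comparison with \cite{Fr}]
By \eqref{eq:psi}, the identity $u_1+u_2=e^{\theta\cdot x}$ is the functional equation of \cite{Fr} on the zero set of the kernel, and \eqref{eq:psi} at $q=0$ is the counterpart of the main formula of that article. There, the contour is a hyperbola which does not depend on $x$. In the notation of \cite{Fr}, $|e^{\theta\cdot x}|$ is proportional on this hyperbola to $\exp(\theta_1(x_1-\sigma_{12}x_2/\sigma_{22}))$, with $\theta_1\to-\infty$. It grows exponentially when $\sigma_{12}x_2>\sigma_{22}x_1$. This is why the abscissa of $\cC$ follows the direction of $x$.
\end{rem}

\subsection{Resonant parameters}\label{sec:res}
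We mark with an index $h$ the quantities obtained when $(\delta_1,\delta_2)$ is replaced by $(\delta_1+h,\delta_2+h)$.

\begin{prop}[Removable singularities]\label{prop:res}
Let $\alpha<2$ and $q>0$, with no other assumption. For all small real $h\ne0$ the perturbed parameters are non-resonant. The limit $g_q(x,y)=\lim_{h\to0}g_q^h(x,y)$ exists for $x\in S$ and $y\in S^\circ\setminus\{x\}$, and it is the density of $G_q(x,\cdot)$. In the quadrant case, \eqref{eq:psi} holds with the limit of its right-hand side.
\end{prop}

\begin{proof}
The angles $\vartheta_j$ are holomorphic in $h$ near $0$, and \eqref{eq:a} gives $|\partial_h\vartheta_j|\le|\mu|/k<1$ for real $h$. So the points of $\cP^-$ move to the right and those of $\cP^+$ move to the left, with non-zero speed. Only finitely many pairs can meet. This proves the first claim.

Take a small disc, a function $f$ and contours $\cD_j$ through regular points as in the proof of Theorem~\ref{thm:main}. Take sectors, lines and circles as in the proof of Lemma~\ref{lem:est}. We make all these choices at $h=0$; they do not use non-resonance, and they remain valid for small $h$. For real $h\neq0$, the proof of Theorem~\ref{thm:main} shows that \eqref{eq:main} holds with these contours.

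In a given sector, write $g_q^h=\Gamma+I_h+B_h$, where $I_h$ comes from the first line of \eqref{eq:dec} and $B_h$ from the second line. The function $\int I_h(x,y)f(y)\dd y$ has the form \eqref{eq:m}--\eqref{eq:decay}. By dominated convergence, its measure is continuous at $h=0$ for the weighted norms in \eqref{eq:m}. The other term is
$$B_h(x,y)=\sum_b\pm\operatorname*{Res}_{\omega=b}\ e^{\theta(\omega)\cdot x}N_h(\omega)J_h(\omega,y),$$
where
$$J_h(\omega,y)=\frac1{2i\pi}\Big(\int_{\cD_2}-\int_{\cD_1}\Big)e^{-\theta(\eta)\cdot y}\frac{Q(\omega,\eta)}{N_h(\eta)}\dd\eta$$
is holomorphic for small complex $h$ and for $\omega$ in the discs bounded by our circles.

In one such disc, the function whose residues are taken has the form $\Phi/(P^-P^+)$. Here $\Phi$ is holomorphic, and $P^\pm$ are monic polynomials in $\omega$, holomorphic in $h$, whose roots are the points of $\cP_h^\pm$ in the disc. Their resultant $D(h)$ is not identically zero, and $D=UP^-+VP^+$ for polynomials $U,V$ with coefficients holomorphic in $h$. The sum of the residues at the roots of $P^-$ is therefore
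$$\frac1{2i\pi D(h)}\oint\frac{\Phi V}{P^-}\dd\omega ,$$
and there is a similar formula for $P^+$. Hence $B_h$ is meromorphic in $h$ near $0$, with Laurent coefficients that are continuous in $(x,y)$.

For real $h\ne0$ we have $|G_q^hf|\le\|f\|_\infty/q$. So $\int B_h(x,y)f(y)\dd y$ stays bounded as $h\to0$, for every $f$. It follows that the polar part of $B_h$ vanishes. By Cauchy's formula on a small circle $|h|=h_0$, the function $\int B_h(x,y)f(y)\dd y$ has the form \eqref{eq:m}--\eqref{eq:decay} for $|h|<h_0$, with a measure that is continuous in $h$.

We conclude that $g_q^h$ converges, that $u=\lim_{h\to0}G_q^hf$ has the properties listed in Lemma~\ref{lem:est}, and that the derivatives converge too. Thus $(q-\cL)u=f$ and $\partial_{R_j}u=0$ on $F_j$. If $\alpha\ne1$, we obtain \eqref{eq:vertex} as before. If $\alpha=1$, then $\nu>1$, and the gradient $\ell$ of $u$ at the vertex is the limit of the corresponding vectors $\ell_h$. These vanish for $h>0$, since then $1<\alpha_h<2$. So $\ell=0$ and \eqref{eq:vertex} holds again. Proposition~\ref{prop:verif} gives $u=G_qf$.

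The same argument applies to $u_j(\cdot,\eta)$ in the quadrant case. There the bound as $h\to0$ comes from \eqref{eq:psi} and \eqref{eq:Hfinite}.
\end{proof}

The resonance $a_1\in\beta\N^*$ can often be removed by hand. Assume that
\begin{equation}\label{eq:hypM}
a_1>0,\qquad a_2<\beta,\qquad\beta\notin A_1+A_2,
\end{equation}
and put
\begin{equation}\label{eq:M}
M(\omega)=N(\omega)\big(w(\omega)-w(a_1)\big).
\end{equation}
By \eqref{eq:ds1}, $-2M$ is given by \eqref{eq:N} with $a_1$ replaced by $a_1-2\pi$. So $M$ has no zero on $[0,\beta]$, and its poles in $[-a_1,a_1]$ belong to $\pm(\beta-A_2)$.

Fix $c\notin\cP^-\cup\cP^+$ with $0<c<\min(a_1,\beta,\beta-a_2)$. Define $u_1^c$ like $u_1$, but with a contour which separates $E^-$ from $E^+$ and meets $\R$ only at $c$. The points of $\cP^\pm$ on the wrong side of this contour are the $b\in a_1-2\beta\N$ with $b>c$ and the $b\in-a_1+2\beta\N^*$ with $b<c$. By \eqref{eq:hypM}, they are not poles of $M$. When $a_1\notin\beta\N^*$, computing the residues gives
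\begin{equation}\label{eq:uM}
u_1(x,\eta)=u_1^c(x,\eta)-\frac1{M(\eta)}\sum_b\pm M(b)\,e^{\theta(b)\cdot x},
\end{equation}
with the sign $+$ for $b>c$ and $-$ for $b<c$. No pole of $N$ can pinch the contour of $u_1^c$, so this term is continuous in the parameters and satisfies \eqref{eq:growth} locally uniformly, with or without resonance. The right-hand side of \eqref{eq:uM} is thus continuous under \eqref{eq:hypM}, and it gives the limit of Proposition~\ref{prop:res} when $a_1\in\beta\N^*$.

\section{Transition density and long time behaviour}\label{sec:time}

\subsection{Transition density}

\begin{thm}[Explicit expression of $p_t$]\label{thm:pt}
Let $\beta\in(0,2\pi)$, $\alpha<2$, $\mu\in\R^2$, $x\in S$ and $t>0$. The law of $Z(t)$ under $\mathbb P_x$ has a density $p_t(x,\cdot)$.

Assume that $\alpha\ne1$ and that $\delta_j-\pi/2\notin\beta\N^*$ for $j=1,2$. Then, for $q_0$ large enough and $y\in S^\circ\setminus\{x\}$,
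\begin{equation}\label{eq:pt}
p_t(x,y)=\frac1{2i\pi}\int_{q_0+i\R}e^{qt}g_q(x,y)\dd q ,
\end{equation}
and the integral converges absolutely. Here $g_q$ is given by \eqref{eq:main}, with the principal determinations of $k$ and $\vartheta_j$, and with the ends $c\pm i\infty$ of each contour moved to $c\pm(\arg k+i\infty)$. The contours $\cD_j$ are taken vertical in the strip $|\Im\eta|\le1$.

For the remaining angles, $p_t(x,y)=\lim_{h\to0}p_t^h(x,y)$.
\end{thm}

\begin{proof}
\emph{Inversion.} We first allow arbitrary angles. Let $\Re q\ge1$, so that $|\arg k|<\pi/4$. The complex measure $G_q(x,\cdot)$ has total variation at most $1$. By \eqref{eq:dynkin} and Weyl's lemma, it has a smooth density $g_q(x,\cdot)$ on $S^\circ\setminus\{x\}$, and $v(y)=e^{-\mu\cdot y}g_q(x,y)$ solves $\Delta v=k^2v$ there.

The mean of $v$ on a small circle with centre $y$ and radius $s$ is therefore $I_0(ks)v(y)$. In the sector $|\arg z|\le\pi/4$, the Bessel function $I_0$ has no zero, and $I_0(z)\sim e^z/\sqrt{2\pi z}$ at infinity. Taking absolute values and integrating over $s\in[s_1,2s_1]$, with $s_1$ small, we obtain
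\begin{equation}\label{eq:qdecay}
|g_q(x,y)|\le Ce^{-c\sqrt{|q|}}\qquad(\Re q\ge1).
\end{equation}
The constants are locally uniform in $y$ and do not depend on $\delta_1,\delta_2$. For $f\in C_c^\infty(S^\circ\setminus\{x\})$, the function $t\mapsto\E_xf(Z(t))$ is bounded and continuous, and its Laplace transform is integrable on $q_0+i\R$ for $q_0\ge1$. By Laplace inversion, \eqref{eq:pt} is the density on $S^\circ\setminus\{x\}$ of the law $P_t(x,\cdot)$ of $Z(t)$.

\emph{Absolute continuity.} Let $A$ be a Lebesgue null set. By Proposition~\ref{prop:res}, for each $y$ we have $P_s(y,A)=0$ for almost every $s$. Applied to $\partial S\cup\{x\}$, this shows that $P_s(x,\mathrm dy)=p_s(x,y)\dd y$ for almost every $s$. The Markov property and Fubini's theorem then give
$$tP_t(x,A)=\int_0^t\!\!\int p_s(x,y)P_{t-s}(y,A)\dd y\dd s=0 .$$

\emph{Complex values of $q$.} As $|q|\to\infty$ we have $\vartheta_j\to\pi/2$. Under our assumption on the angles, the limiting sets $\cP^-$ and $\cP^+$ are disjoint, by Lemma~\ref{lem:res} with $\mu=0$. For $\Re q$ large, the zeros and poles of $N$ are close to their limiting positions. So the separating contours exist for all $\eta\in\cD_j$, and $N$ does not vanish on $\cD_j$. Lemma~\ref{lem:N}(iii) still holds.

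Let $\chi$ be smooth and odd, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Apply the map $T(\omega)=\omega+\chi(\Im\omega)\arg k$ to all contours. This map commutes with $\omega\mapsto\pm\omega+2n\beta$, and for real $\phi$
$$k\cos(T(\omega)-\phi)=|k|\cos(\omega-\phi)+O(|k|).$$
Hence, for fixed $x$ and $y$, the bound \eqref{eq:growth} and the decay in \eqref{eq:re} and \eqref{eq:ydecay} persist on the new contours. The conditions on the abscissas are strict inequalities, so the contours can be kept fixed when $q$ varies slightly. The right-hand side of \eqref{eq:main} is therefore holomorphic in $q$ for $\Re q$ large, and locally bounded in $(q,y)$. Its integral against $f$ equals the holomorphic function $G_qf(x)$ for real $q$, hence for all such $q$.

\emph{Remaining angles.} For small real $h\neq0$, the perturbed angles satisfy the assumption. By Proposition~\ref{prop:res} and Vitali's theorem, $G_q^hf(x)\to G_qf(x)$ for $\Re q>0$. The mean value formula turns this into $g_q^h(x,y)\to g_q(x,y)$. We conclude by \eqref{eq:qdecay} and dominated convergence.
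\end{proof}

\subsection{Transient case}

\begin{cor}[Green's function]\label{cor:green}
Let $\mu\ne0$. Assume that at $q=0$ the parameters are non-resonant or satisfy $a_1+a_2<\beta$. Then \eqref{eq:main} holds at $q=0$, and so does \eqref{eq:psi} in the quadrant case. If the parameters are resonant, $u_1$ is read as in \eqref{eq:uM}, after exchanging the edges if necessary.
\end{cor}

\begin{proof}
If the parameters are resonant and $a_1+a_2<\beta$, we may assume by Lemma~\ref{lem:res}(i) that $a_1\in\beta\N^*$. Then \eqref{eq:hypM} holds for all small $q\ge0$. In all cases, the right-hand sides of \eqref{eq:main} and \eqref{eq:psi} are thus continuous at $q=0$. Monotone convergence as $q\downarrow0$ gives \eqref{eq:main}, and also \eqref{eq:psi} for $j=1$ and imaginary $\eta$.

For general $\eta\in\Omega$ and $z\in F_1$, we have $|e^{\theta(\eta)\cdot z}|=e^{\theta(is)\cdot z}$, where $\cosh s=\Re\cos\eta>1$. So dominated convergence applies. The case $j=2$ is symmetric.
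\end{proof}

The setting of \cite{Fr} is the quadrant case with $\mu\in S^\circ$. There $\xi\cdot\mu>0$, so $-\mu$ is not a non-negative combination of $R_1$ and $R_2$. By Lemma~\ref{lem:res}(iii), the corollary applies to all these parameters.

\subsection{Recurrent case}
The stationary density appears when the poles $a_1$ and $\beta-a_2$ collide at $q=0$.

\begin{thm}[Stationary density]\label{thm:stat}
Let $\alpha<2$ with $\alpha\ne1$. Assume that $-\mu=|\mu|e(\omega_0)\ne0$, for a real $\omega_0$ such that
$$0<\delta_1-\omega_0<\pi,\qquad0<\delta_2-\beta+\omega_0<\pi .$$
Exchanging the edges if necessary, assume that $\omega_0>0$. Then $Z$ has a unique stationary distribution, and its density is
\begin{equation}\label{eq:stat}
p_\infty(y)=\frac{|\mu|^2\operatorname{Res}_{\omega_0}M}{\cot\vartheta_1+\cot\vartheta_2}\cdot\frac1{2i\pi}\Big(\int_{\cD_2}-\int_{\cD_1}\Big)\frac{e^{-\theta(\eta)\cdot y}}{M(\eta)}\dd\eta ,
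\end{equation}
where $M$ is defined in \eqref{eq:M} and all quantities are taken at $q=0$.
\end{thm}

\begin{proof}
\emph{The limit of $qg_q$.} At $q=0$ we have $\vartheta_1=\delta_1-\omega_0$ and $\vartheta_2=\delta_2-\beta+\omega_0$, so $a_1=\beta-a_2=\omega_0$. At $\omega=\omega_0$, the eight arguments of $\ds$ in $M$ are
$$0,\quad 2\pi,\quad 2\omega_0,\quad 2\pi+2\beta-2\omega_0,\quad 2\pi-2\vartheta_j,\quad 2\pi+2\beta-2\delta_j\qquad(j=1,2).$$
All but the first lie in $(0,2\pi+2\beta)$. Hence $M$ has a simple pole at $\omega_0$. Differentiating \eqref{eq:a} gives
$$\beta-a_1-a_2=\frac{\cot\vartheta_1+\cot\vartheta_2}{|\mu|^2}\,q+O(q^2).$$
The coefficient of $q$ is not zero, because $\vartheta_1+\vartheta_2=\pi+(\alpha-1)\beta\ne\pi$. Therefore
$$\lim_{q\downarrow0}qM(a_1)=-\frac{|\mu|^2\operatorname{Res}_{\omega_0}M}{\cot\vartheta_1+\cot\vartheta_2}.$$
For small $q>0$, \eqref{eq:hypM} holds by Lemma~\ref{lem:res}(ii), and we use \eqref{eq:uM} with a fixed $c$. The points $b\ne a_1$ tend to points of $(-\omega_0,\omega_0)$, where $M$ has no pole at $q=0$. So only the term $b=a_1$ is unbounded, and $\theta(a_1)\to0$. Inserting this in \eqref{eq:main}, we find that $qg_q(x,\cdot)\to p_\infty$, pointwise off $x$ and in $L^1_{\rm loc}(S^\circ)$, for every $x$. In particular $p_\infty\ge0$ and $\int p_\infty\le1$.

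\emph{The limit is not zero.} Suppose that $p_\infty\equiv0$, and put $\Pi=1/M$. The poles of $\Pi$ are real and lie outside $[0,\beta]$, and $|\Pi(\eta)|\asymp e^{\alpha|\Im\eta|}$ at infinity in vertical strips. Choose $\tau$ such that $\tau\pm\pi$ are not poles, and move $\cD_1$ and $\cD_2$ to the vertical lines through $\tau-\pi$ and $\tau+\pi$. We find that
$$\int_\R e^{-k\rho\cosh t}\big(\Pi(\tau+\pi+it)-\Pi(\tau-\pi+it)\big)\dd t$$
is a finite linear combination of functions $\rho^ne^{s\rho}$, with $n\in\N$ and $s\in\R$. If $\Pi(\tau+\pi)\ne\Pi(\tau-\pi)$, Laplace's method shows that the integral is equivalent to a non-zero multiple of $\rho^{-1/2}e^{-k\rho}$ as $\rho\to\infty$, which is impossible. Hence $\Pi$ is $2\pi$-periodic.

We can then replace $\cD_1$ by $\cD_1+2\pi$ in \eqref{eq:stat}. So the sum of the residues of $e^{-\theta(\eta)\cdot y}\Pi(\eta)$ in $(\beta,2\pi)$ vanishes for all $y\in S^\circ$. A pole $b$ contributes $e^{-\theta(b)\cdot y}$ times a non-zero polynomial in $y$, and these functions are linearly independent. Thus $\Pi$ has no pole in $[0,2\pi)$ and is entire. By its growth, it is a trigonometric polynomial of degree $\alpha$. As $\alpha<2$ and $\alpha\neq1$, it is a non-zero constant. This contradicts $\Pi(\omega_0)=0$.

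\emph{Stationarity.} Let $m(\mathrm dy)=p_\infty(y)\dd y$ and let $0\le f\in C_c(S^\circ)$. For $\lambda>q$, the resolvent identity gives $qG_qf\ge(\lambda-q)\,qG_qG_\lambda f$. By Fatou's lemma, $mf\ge\lambda mG_\lambda f$. The measures $m$ and $\lambda mG_\lambda$ are carried by $S^\circ$ and have the same finite mass, so they are equal. This holds for all $\lambda>0$, hence $m$ is invariant.

Any finite invariant measure $m'$ is carried by $S^\circ$, and by dominated convergence
$$m'f=\int qG_qf\dd m'\ \longrightarrow\ m'(S)\,mf\qquad(q\downarrow0).$$
Taking $m'=m\ne0$ gives $m(S)=1$. Taking a probability measure $m'$ gives uniqueness.
\end{proof}

\appendix

\section{The double sine function}\label{app:ds}
The following facts are classical, see \cite{KK}, or \cite[Section III.A]{Ru}, where the function appears after a change of variable as the hyperbolic gamma function. For $0<\Re z<2\pi+2\beta$, put
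$$\ds(z)=\exp\int_0^\infty\left(\frac{\sinh((z-\pi-\beta)t)}{\sinh(\pi t)\sinh(\beta t)}-\frac{z-\pi-\beta}{\pi\beta t}\right)\frac{\mathrm dt}{2t}.$$
This function extends meromorphically to $\mathbb C$. Its zeros are the points of $-\Lambda$, the zero at $0$ being simple, and its poles are the points of $2\pi+2\beta+\Lambda$. It satisfies
\begin{equation}\label{eq:ds1}
\frac{\ds(z)}{\ds(z+2\beta)}=2\sin\frac z2,\qquad\frac{\ds(z)}{\ds(z+2\pi)}=2\sin\frac{\pi z}{2\beta},\qquad\ds(z)\,\ds(2\pi+2\beta-z)=1 .
\end{equation}
When $\Re z$ is bounded and $|\Im z|$ is bounded away from $0$,
\begin{equation}\label{eq:ds2}
|\ds(z)|\asymp\exp\Big(\frac{(\pi+\beta-\Re z)\,|\Im z|}{4\beta}\Big).
\end{equation}

\section{Two examples with normal reflection}\label{app:ex}
We check signs and constants in two known cases, both with $\delta_1=\delta_2=\pi/2$.

\subsection{Zero drift, starting from the vertex}
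Here $a_j=0$ and $a_j'=-\pi$, and \eqref{eq:ds1} gives $N(\omega)=1/(2\sin(\pi\omega/\beta))$. At $x=0$, the function $N(\omega)Q(\omega,\eta)/N(\eta)$ integrated in \eqref{eq:u} is the logarithmic derivative of
$$\sin\frac{\pi(\omega-\eta)}{2\beta}\Big/\sin\frac{\pi(\omega+\eta)}{2\beta}.$$
Hence $u_1(0,\eta)=\eta/\beta$ and $u_2(0,\eta)=1-\eta/\beta$. Moving $\cD_1$ and $\cD_2$ to the vertical lines through $\tau-\pi$ and $\tau+\pi$, we get
$$g_q(0,y)=\frac{K_0(k|y|)}\pi\Big(1-\frac{\tau-\pi}\beta-1+\frac{\tau+\pi}\beta\Big)=\frac2\beta K_0(k|y|).$$
This is the expected value, since $|Z|$ is a two-dimensional Bessel process and the angle of $Z(t)$ is uniform.

\subsection{Stationary density in the quadrant}
Let $\beta=\pi/2$ and $\mu_1,\mu_2<0$. At $q=0$, \eqref{eq:ds1} gives
$$N(\omega)=\frac1{4(\sin\omega-\sin\omega_0)(\cos\omega-\cos\omega_0)},\qquad M(\omega)=\frac12\cot\frac{\omega-\omega_0}2 .$$
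The first factor in \eqref{eq:stat} equals $\mu_1\mu_2$. The function $1/M$ is $2\pi$-periodic, with residue $-4$ at $\omega_0+\pi$, and $\theta(\omega_0+\pi)=-2\mu$. We recover the product form $p_\infty(y)=4\mu_1\mu_2e^{2\mu\cdot y}$.

\end{document}
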